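\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Lat}{\operatorname{Lat}}
\newcommand{\Hlat}{\operatorname{Hlat}}
\newcommand{\Alg}{\operatorname{Alg}}
\newcommand{\clos}{\operatorname{clos}}
\newcommand{\Lim}{\operatorname*{Lim}}
\newcommand{\dm}{\,\mathrm d\mathbf m}
\newcommand{\dmu}{\,\mathrm d\mu}

\begin{document}

\title{Quasianalytic contractions have reflexive commutants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a power bounded Hilbert space operator of class $C_{10}$, for
example, a quasianalytic contraction. It is proved that the hyperinvariant
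subspaces of $T$ determine its commutant: every operator which leaves all of
them invariant commutes with $T$. This is deduced from a distance estimate of
Arveson's type. For power bounded $T$ of class $C_{1\cdot}$ it is proved that
$\Alg\Lat T\subset\{T\}''$. Gamal's quasianalytic operator whose spectrum is a
semicircle is shown to be reflexive.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, Hilbert spaces are complex and separable, subspaces are closed, and
$\mathcal L(\mathcal H)$ is the algebra of bounded linear operators on
$\mathcal H$. For $T\in\mathcal L(\mathcal H)$ we write $\{T\}'$ for the
\emph{commutant}, $\{T\}''$ for the \emph{bicommutant}, and $\mathcal W(T)$ for
the closure of the polynomials in $T$ in the weak operator topology. The
subspaces invariant for $T$ form the lattice $\Lat T$. Those invariant for the
whole of $\{T\}'$ are called \emph{hyperinvariant} and form the lattice
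$\Hlat T$.

For a family $\mathfrak L$ of subspaces, $\Alg\mathfrak L$ is the algebra of
operators leaving every member of $\mathfrak L$ invariant. The operator $T$ is
\emph{reflexive} if $\Alg\Lat T=\mathcal W(T)$, and it \emph{has reflexive
commutant} if $\Alg\Hlat T=\{T\}'$. In the spirit of \cite{arv}, for
$A\in\mathcal L(\mathcal H)$ put
$$\beta_T(A)=\sup\{\|(I-P_{\mathcal M})AP_{\mathcal M}\|\ :\ \mathcal M\in\Hlat T\},$$
where $P_{\mathcal M}$ is the orthogonal projection onto $\mathcal M$. Thus
$\beta_T(A)=0$ exactly when $A\in\Alg\Hlat T$.

Suppose that $T$ is \emph{power bounded}, that is,
$M=\sup_{n\geq0}\|T^n\|<\infty$. It belongs to the class $C_{0\cdot}$ if
$T^ny\to0$ for all $y$, and to the class $C_{1\cdot}$ if this happens for $y=0$
only. The classes $C_{\cdot0}$ and $C_{\cdot1}$ are defined by the same
conditions on $T^*$, and $C_{ab}=C_{a\cdot}\cap C_{\cdot b}$.

We need the following facts on unitary asymptotes; see \cite{ker89} and
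\cite[Ch.~IX]{nfbk}. Fix a Banach limit $\Lim$. There are a unitary operator $U$
on a space $\mathcal K$ and a bounded transformation
$X\colon\mathcal H\to\mathcal K$ such that $XT=UX$,
$\|Xy\|^2=\Lim_n\|T^ny\|^2$, and the linear manifold
$$\mathcal D=\bigcup_{m\geq0}U^{-m}X\mathcal H$$
is dense in $\mathcal K$. The pair $(X,U)$ is the \emph{unitary asymptote} of
$T$. For every $B\in\{T\}'$ there is a unique $\gamma(B)\in\{U\}'$ with
$XB=\gamma(B)X$. Since $\|T^ny\|\leq M\|T^my\|$ for $n\geq m$, we have
\begin{equation}\label{basic}
\|X\|\leq M\quad\text{ and }\quad
\limsup_n\|T^ny\|\leq M\|Xy\|,\quad y\in\mathcal H .
\end{equation}

Let $E$ be the spectral measure of $U$. For each Borel subset $\tau$ of the unit
circle $\mathbb T$ the subspace
\begin{equation}\label{htau}
\mathcal H(\tau)=\{y\in\mathcal H\ :\ Xy\in E(\tau)\mathcal K\}
\end{equation}
is hyperinvariant for $T$. If $T\in C_{11}$, these subspaces already determine
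$\{T\}'$ (cf.\ \cite{bfn}). At the opposite extreme are the
\emph{quasianalytic} operators \cite{ker01}, \cite{ks14}, for which
$\mathcal K\neq\{0\}$ and $\mathcal H(\tau)=\{0\}$ whenever $E(\tau)\neq I$.

For a long time it was unknown whether a nonscalar quasianalytic contraction
must have even one nontrivial hyperinvariant subspace. Such subspaces were
obtained from singular inner functions by Esterle \cite{est} for weighted
shifts, and by Gamal' \cite{gamstudia}, \cite{gam}, \cite{gamsub} for further
classes. Recently Suciu \cite{suciu} obtained them for all nonscalar
contractions outside $C_{00}$, and for contractions of class $C_{10}$ he
constructed continuous chains of them. Inside $C_{00}$ they may be absent
\cite{openai}, \cite{mt}. A chain is far from determining the commutant: the
algebra of a nontrivial chain contains operators of rank one, while the
commutant of an operator of class $C_{10}$ does not. The reflexivity theorems of
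Takahashi \cite{tak} and of Brown and Chevreau \cite{bc} concern
$\mathcal W(T)$ rather than $\{T\}'$, and their hypotheses imply
$\mathbb T\subset\sigma(T)$. By \cite{gam}, however, the spectrum of a
quasianalytic contraction can be a proper subarc of $\mathbb T$.

In this paper it is proved that \emph{every power bounded operator of class
$C_{10}$ or $C_{01}$, and every quasianalytic power bounded operator, has
reflexive commutant} (Theorem \ref{thmmain}). Nothing is assumed about the
spectrum, the multiplicity, or the existence of a functional calculus. The
result is quantitative: if $T\in C_{\cdot0}$, then
$$\inf_{D\in\{U\}'}\|XA-DX\|\leq4M^3\beta_T(A)
\quad\text{ for every }A\in\mathcal L(\mathcal H)$$
(Theorem \ref{thmdist}). For $T\in C_{1\cdot}$ the commutant need not be
reflexive, but $\Alg\Lat T\subset\{T\}''$ (Theorem \ref{thmlat}).

We also find what replaces the subspaces \eqref{htau}. If $T$ is a contraction
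of class $C_{\cdot0}$ and $\rho\geq0$ is bounded, then
$(I+X^*\rho(U)X)^{-1}$ is a weak limit of projections onto hyperinvariant
subspaces (Theorem \ref{thmweak}). In the last section the operator constructed
in \cite{gam} is shown to be reflexive.

The proof starts from the comparison of $1/\theta$ with $\overline\theta$ for a
singular inner function $\theta$, which is due to Esterle \cite{est}, and it
uses rotations as in \cite{gamstudia} and \cite{suciu}. Unlike those papers, we
do not look for one function $\theta$ adapted to $T$. A zero-free approximation
of $\theta$, whose parameter varies over $\mathbb T$, is used to correct a given
pair of vectors. The corrections are then repeated, as in the method of S.~Brown
\cite{brown}.

The symbols $T$, $M$, $X$, $U$ keep the above meaning in Sections 2--6.
Normalized Lebesgue measure on $\mathbb T$ is denoted by $\mathbf m$, and
$\chi(z)=z$. We realize $U$ as multiplication by $\chi$ on a direct integral
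$\mathcal K=\int^\oplus\mathcal K(z)\dmu(z)$ and write $|f|(z)=\|f(z)\|$. Put
$$[y,g]=\int_{\mathbb T}|Xy|\,|g|\dmu,\qquad y\in\mathcal H,\ g\in\mathcal K.$$
The operators from $\{U\}'$ are decomposable, so
\begin{equation}\label{overlap}
|(By,X^*g)|=|(\gamma(B)Xy,g)|\leq\|\gamma(B)\|\,[y,g],\qquad B\in\{T\}'.
\end{equation}
Finally, put
$$\mathcal K_0=\{g\in\mathcal K\ :\ \|T^{*n}X^*g\|\to0\},\qquad
P_0=P_{\mathcal K_0}.$$
Since $T^{*n}X^*=X^*U^{-n}$, this is a subspace which reduces $U$. If
$T\in C_{\cdot0}$, then $\mathcal K_0=\mathcal K$.

\section{Correction of a pair of vectors}

\begin{lemma}\label{lemfg}
Let $s>0$ and $\eta>0$. There are an analytic polynomial $F$ and a trigonometric
polynomial $G$ such that $\widehat F(0)=\widehat G(0)=1$,
$$\sum_{k\geq1}|\widehat F(k)|^2\leq s,\qquad
\sum_{k\geq1}|\widehat G(-k)|^2\leq\frac1s,\qquad
\int_{\mathbb T}|FG|\dm<\eta .$$
\end{lemma}

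\begin{proof}
Put $c=(1+s)^{-1/2}$, and take a singular inner function $\theta$ with
$\theta(0)=c$. For $0<r<1$ put $\theta_r(z)=\theta(rz)$, and define on
$\mathbb T$
$$F=\frac{\theta_r}{c},\qquad
G=\frac{c}{1-c^2}\Bigl(\frac1{\theta_r}-\overline{\theta_r}\Bigr).$$
The function $1/\theta_r$ is analytic in a neighbourhood of the closed disc, and
$\sum_{k\geq1}|\widehat{\theta_r}(k)|^2\leq1-c^2$. Hence
$\widehat F(0)=\widehat G(0)=1$, and the two sums in the statement are at most
$(1-c^2)/c^2=s$ and $c^2/(1-c^2)=1/s$, respectively. Furthermore,
$$FG=\frac{1-|\theta_r|^2}{1-c^2},$$
so $\int|FG|\dm<\eta$ for $r$ close to $1$. The Fourier series of $F$ and $G$
converge uniformly, and it remains to replace them by sufficiently long partial
sums.
\end{proof}

The coefficients $\widehat G(k)$ with $k\geq1$ are not controlled. They will be
harmless because of the definition of $\mathcal K_0$.

\begin{lemma}\label{lemstep}
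Let $y\in\mathcal H$, $g\in\mathcal K_0$, $\eta>0$, and let
$\rho\colon\mathbb T\to(0,\infty)$ be a Borel function with finitely many
values. For all sufficiently large $N$ there are trigonometric polynomials
$y_N\colon\mathbb T\to\mathcal H$ and $g_N\colon\mathbb T\to\mathcal K_0$ with
constant terms $y$ and $g$ such that
\begin{align}
\int\|y_N(\xi)-y\|^2\dm(\xi)&\leq M^2\int\rho\,|Xy|^2\dmu+\eta,\label{stepy}\\
\int\|X^*(g_N(\xi)-g)\|^2\dm(\xi)&\leq M^2\int\rho^{-1}|g|^2\dmu+\eta,\label{stepg}\\
\int[y_N(\xi),g_N(\xi)]\dm(\xi)&\leq\eta.\label{stepyg}
\end{align}
If $T\in C_{\cdot0}$, then $y_N(\xi)\to y$ weakly as $N\to\infty$, uniformly in
$\xi$.
\end{lemma}

\begin{proof}
Put $f=Xy$. For each value $s$ of $\rho$ take $F_s$, $G_s$ from Lemma
\ref{lemfg} with $[y,g]\int|F_sG_s|\dm<\eta$. Let $d$ bound the degrees of all
these polynomials. Put
$$a_k(z)=\widehat{F_{\rho(z)}}(k),\qquad b_k(z)=\widehat{G_{\rho(z)}}(k),\qquad
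G(z,w)=\sum_{|k|\leq d}b_k(z)w^k .$$
These are bounded Borel functions, and
\begin{equation}\label{ab}
\sum_{k=1}^d\|a_kf\|^2\leq\int\rho\,|f|^2\dmu,\qquad
\sum_{k=1}^d\|\overline{b_{-k}}\,g\|^2\leq\int\rho^{-1}|g|^2\dmu .
\end{equation}
The inequalities
\begin{gather}
M^2\sum_{k=1}^d\|q_kf\|^2<M^2\int\rho\,|f|^2\dmu+\eta,\label{q1}\\
\iint\Bigl|1+\sum_{k=1}^dq_k(z)w^k\Bigr|\,|G(z,w)|\,|f|(z)\,|g|(z)
\dm(w)\dmu(z)<\eta\label{q2}
\end{gather}
hold for $q_k=a_k$. Their left sides are continuous functions of
$q_k\in L^2(|f|^2\mu)$, so they also hold for some trigonometric polynomials
$q_1,\dots,q_d$. Fix these polynomials, fix $m\geq0$ such that all $\chi^mq_k$
are analytic, and put $v_k=(\chi^mq_k)(T)y$. For $N\geq m$ and
$\xi\in\mathbb T$ define
$$y_N(\xi)=y+\sum_{k=1}^d\xi^kT^{Nk-m}v_k,\qquad
g_N(\xi)=\sum_{|k|\leq d}\xi^{-k}U^{-Nk}\,\overline{b_k}\,g .$$
Since $\mathcal K_0$ reduces $U$, the vectors $\overline{b_k}\,g$ and $g_N(\xi)$
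belong to $\mathcal K_0$.

We have
\begin{align*}
(Xy_N(\xi))(z)&=\Bigl(1+\sum_{k=1}^dq_k(z)(\xi z^N)^k\Bigr)f(z),\\
(g_N(\xi))(z)&=\overline{G(z,\xi z^N)}\,g(z).
\end{align*}
By Fubini's theorem and the substitution $w=\xi z^N$, the left sides of
\eqref{stepyg} and \eqref{q2} coincide. This proves \eqref{stepyg}.

The left side of \eqref{stepy} equals $\sum_{k=1}^d\|T^{Nk-m}v_k\|^2$, and
$\|Xv_k\|=\|q_kf\|$. So \eqref{stepy} follows for large $N$ from \eqref{basic}
and \eqref{q1}. The left side of \eqref{stepg} equals
$$\sum_{k=1}^d\|T^{*Nk}X^*\overline{b_k}\,g\|^2+
\sum_{k=1}^d\|X^*U^{Nk}\,\overline{b_{-k}}\,g\|^2 .$$
The first sum tends to $0$ as $N\to\infty$, and the second is at most
$M^2\int\rho^{-1}|g|^2\dmu$ by \eqref{ab}. This gives \eqref{stepg}. Finally, if
$T\in C_{\cdot0}$, then $T^n\to0$ weakly, which gives the last assertion.
\end{proof}

\section{Construction of hyperinvariant subspaces}

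If $[y,g]=0$, then one of the subspaces \eqref{htau} contains $y$ and is
orthogonal to $X^*g$. For quasianalytic $T$ this never happens with nonzero $y$
and $g$. It turns out that smallness of $[y,g]$ is enough.

\begin{theorem}\label{thmsep}
For every $y\in\mathcal H$ and $g\in\mathcal K_0$ there exists
$\mathcal M\in\Hlat T$ such that
$$\|(I-P_{\mathcal M})y\|\leq2M[y,g]^{1/2}\quad\text{ and }\quad
\|P_{\mathcal M}X^*g\|\leq2M[y,g]^{1/2}.$$
\end{theorem}

\begin{proof}
Put $\varepsilon=[y,g]$. We first find $y'\in\mathcal H$ and
$g'\in\mathcal K_0$ such that
\begin{equation}\label{onestep}
\|y'-y\|^2+\|X^*(g'-g)\|^2+300M^2[y',g']\leq3M^2\varepsilon .
\end{equation}
If $\varepsilon=0$, take $y'=y$ and $g'=g$. Let $\varepsilon>0$, and put $f=Xy$.
Let $\rho_n(z)$ be the point of $[1/n,n]$ nearest to $|g|(z)/|f|(z)$, with
$\rho_n(z)=n$ where $f(z)=0$. Then
$$\rho_n|f|^2+\rho_n^{-1}|g|^2=\min_{1/n\leq s\leq n}\bigl(s|f|^2+s^{-1}|g|^2\bigr).$$
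These functions are dominated by $|f|^2+|g|^2$ and decrease to $2|f||g|$.
Approximating a suitable $\rho_n$ uniformly, we obtain a positive Borel function
$\rho$ with finitely many values such that
$$\int\bigl(\rho|f|^2+\rho^{-1}|g|^2\bigr)\dmu\leq\tfrac52\varepsilon .$$
Apply Lemma \ref{lemstep}, and substitute $y_N(\xi)$ and $g_N(\xi)$ for $y'$ and
$g'$ in the left side of \eqref{onestep}. Its mean value over $\xi$ is at most
$\frac52M^2\varepsilon+(2+300M^2)\eta$. If $\eta$ is small enough, then
\eqref{onestep} holds for some $\xi$.

Repeating this step, we obtain $y^{(j)}\in\mathcal H$ and
$g^{(j)}\in\mathcal K_0$ such that $y^{(0)}=y$, $g^{(0)}=g$,
$[y^{(j)},g^{(j)}]\leq100^{-j}\varepsilon$, and
$$\max\bigl(\|y^{(j+1)}-y^{(j)}\|,\ \|X^*g^{(j+1)}-X^*g^{(j)}\|\bigr)
\leq10^{-j}M\sqrt{3\varepsilon}.$$
Hence $y^{(j)}\to y_\infty$ and $X^*g^{(j)}\to x_\infty$ in $\mathcal H$. (The
vectors $g^{(j)}$ themselves need not converge.) Since $\frac{10}9\sqrt3<2$,
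$$\|y_\infty-y\|\leq2M\sqrt\varepsilon,\qquad
\|x_\infty-X^*g\|\leq2M\sqrt\varepsilon .$$
By \eqref{overlap}, $(By_\infty,x_\infty)=\lim_j(By^{(j)},X^*g^{(j)})=0$ for
every $B\in\{T\}'$. Therefore the hyperinvariant subspace
$\mathcal M=\clos\{T\}'y_\infty$ contains $y_\infty$ and is orthogonal to
$x_\infty$.
\end{proof}

\begin{corollary}\label{corsep}
Let $A\in\mathcal L(\mathcal H)$, $y\in\mathcal H$ and $g\in\mathcal K_0$. Then
$$|(Ay,X^*g)|\leq\beta_T(A)\|y\|\|X^*g\|
+2M\|A\|\,[y,g]^{1/2}\bigl(\|y\|+\|X^*g\|\bigr).$$
\end{corollary}

\begin{proof}
Take $\mathcal M$ from Theorem \ref{thmsep}, put $P=P_{\mathcal M}$, and use the
equality $A=(I-P)AP+PAP+A(I-P)$.
\end{proof}

\section{Weak limits of hyperinvariant projections}

The result of this section is not used in the sequel.

\begin{theorem}\label{thmweak}
Let $T$ be a contraction of class $C_{\cdot0}$, and let $\rho\geq0$ be a bounded
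Borel function on $\mathbb T$. Then
$$\Theta=(I+X^*\rho(U)X)^{-1}$$
belongs to the closure of $\{P_{\mathcal M}:\mathcal M\in\Hlat T\}$ in the weak
operator topology.
\end{theorem}

\begin{proof}
By uniform approximation we may assume that $\rho$ is strictly positive and has
finitely many values. The hyperinvariant subspaces of $T\oplus\dots\oplus T$ are
the subspaces $\mathcal M\oplus\dots\oplus\mathcal M$ with
$\mathcal M\in\Hlat T$. Replacing $T$ by such a sum, we reduce the theorem to
the following claim: for each $h\in\mathcal H$ the vector $\Theta h$ lies in the
weak closure of $\{P_{\mathcal M}h:\mathcal M\in\Hlat T\}$.

Put $y=\Theta h$ and $g=\rho Xy$. Then $h=y+X^*g$, and
$$\int\rho\,|Xy|^2\dmu=\int\rho^{-1}|g|^2\dmu=(y,X^*g)=:e .$$
Fix $\eta>0$ and apply Lemma \ref{lemstep}, where now $M=1$. The functions
$u=y_N-y$ and $v=X^*(g_N-g)$ have mean value zero. By \eqref{overlap} and
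\eqref{stepyg},
$$\Bigl|e+\int(u,v)\dm\Bigr|=\Bigl|\int(y_N,X^*g_N)\dm\Bigr|\leq\eta .$$
Together with \eqref{stepy} and \eqref{stepg} this gives
$\int\|u+v\|^2\dm\leq4\eta$. So for every large $N$ there is $\xi$ such that
$$\|u(\xi)+v(\xi)\|^2+[y_N(\xi),g_N(\xi)]\leq5\eta .$$
Apply Theorem \ref{thmsep} to $y_N(\xi)$ and $g_N(\xi)$. Since
$h=y_N(\xi)+X^*g_N(\xi)-u(\xi)-v(\xi)$, the resulting subspace satisfies
$\|P_{\mathcal M}h-y_N(\xi)\|\leq5\sqrt{5\eta}$. As $N\to\infty$, the vectors
$y_N(\xi)$ tend weakly to $\Theta h$, uniformly in $\xi$. Since $\eta$ is
arbitrary, the claim follows.
\end{proof}

\begin{remark}
Let $\rho$ equal $0$ on $\tau$ and $s$ on $\mathbb T\setminus\tau$. As
$s\to\infty$, the operator $\Theta$ decreases to the projection onto
$\mathcal H(\tau)$. Quasianalyticity makes this limit trivial, but it does not
affect the validity of the theorem for finite $s$.
\end{remark}

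\section{Distance estimate}

\begin{lemma}\label{lemsymbol}
Let $A\in\mathcal L(\mathcal H)$ and $k\geq1$. There are
$\Psi_k\in\mathcal L(\mathcal K)$ with range in $\mathcal K_0$ and
$D_k\in\{U\}'$ such that $\|\Psi_k-D_k\|\leq2M^2\beta_T(A)$ and
$$\Lim_N\,(AT^{Nk}y,X^*U^{Nk}g)=(\Psi_kXy,g),\qquad
y\in\mathcal H,\ g\in\mathcal K_0 .$$
\end{lemma}

\begin{proof}
For $u=U^{-m}Xy\in\mathcal D$ and $n\geq m$ put $u_n=T^{n-m}y$. Then
$Xu_n=U^nu$, and $\limsup_n\|u_n\|\leq M\|u\|$ by \eqref{basic}. Again by
\eqref{basic}, another representation of $u$ changes $u_n$ by a sequence tending
to zero. Hence
$$\psi(u,g)=\Lim_N\,(Au_{Nk},X^*U^{Nk}g)$$
is a well-defined sesquilinear form on $\mathcal D\times\mathcal K_0$ of norm at
most $M^2\|A\|$. Let $\Psi_k\colon\mathcal K\to\mathcal K_0$ be the corresponding
operator.

We have $[u_n,U^ng]=\int|u||g|\dmu$. So Corollary \ref{corsep}, applied to
$u_{Nk}$ and $U^{Nk}g$, gives
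$$|(\Psi_ku,g)|\leq M^2\beta_T(A)\|u\|\|g\|
+2M^2\|A\|\bigl(\|u\|+\|g\|\bigr)\Bigl(\int|u||g|\dmu\Bigr)^{1/2}.$$
By continuity, this holds for all $u\in\mathcal K$ and $g\in\mathcal K_0$. The
last term vanishes if $u$ and $g$ are supported on disjoint sets. Since $P_0$
commutes with $E$, we obtain
$$\|(I-E(\tau))\Psi_kE(\tau)\|\leq M^2\beta_T(A)$$
for every Borel set $\tau$. Using this for $\tau$ and for its complement, we see
that $\|\Psi_k-J\Psi_kJ\|\leq2M^2\beta_T(A)$ for $J=2E(\tau)-I$.

These operators $J$ form an abelian group. By the Markov--Kakutani theorem, the
weakly closed convex hull of the operators $J\Psi_kJ$ contains an operator $D_k$
which commutes with every $J$, and therefore with $U$. It satisfies the required
estimate.
\end{proof}

\begin{theorem}\label{thmdist}
Let $T$ be power bounded, and let $A\in\mathcal L(\mathcal H)$. Then
\begin{equation}\label{dist}
\inf_{D\in\{U\}'}\|P_0XA-DX\|\leq4M^3\beta_T(A).
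\end{equation}
Consequently,
\begin{equation}\label{comm}
\sup_{n\geq1}\|P_0X(AT^n-T^nA)\|\leq8M^4\beta_T(A).
\end{equation}
\end{theorem}

\begin{proof}
Fix $\eta>0$, and take $F$ and $G$ from Lemma \ref{lemfg} with $s=1$. Put
$c_k=\widehat F(k)\widehat G(-k)$. Only finitely many $c_k$ are nonzero,
$c_0=1$, and $\sum_{k\geq1}|c_k|\leq1$. Let $y\in\mathcal H$ and
$g\in\mathcal K_0$ be unit vectors. Put
$$y_N(\xi)=F(\xi T^N)y,\qquad g_N(\xi)=G(\xi U^N)^*g,\qquad\xi\in\mathbb T .$$
As in the proof of Lemma \ref{lemstep},
\begin{gather*}
\int\|y_N\|^2\dm\leq2M^2,\qquad\limsup_N\int\|X^*g_N\|^2\dm\leq2M^2,\\
\int[y_N,g_N]\dm=[y,g]\int|FG|\dm\leq M\eta .
\end{gather*}
Furthermore,
$$\int(Ay_N,X^*g_N)\dm=(Ay,X^*g)+\sum_{k\geq1}c_k(AT^{Nk}y,X^*U^{Nk}g).$$
Apply Corollary \ref{corsep} to $y_N(\xi)$ and $g_N(\xi)$, integrate over $\xi$
using the Cauchy--Schwarz inequality, and take the Banach limit in $N$. With the
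notation of Lemma \ref{lemsymbol}, we get
$$\Bigl|(XAy,g)+\sum_{k\geq1}c_k(\Psi_kXy,g)\Bigr|
\leq2M^2\beta_T(A)+6M^3\|A\|\sqrt\eta .$$
The numbers $c_k$ and the operators $\Psi_k$ do not depend on $y$ and $g$. Hence
the right side bounds the norm of $P_0XA+\sum_{k\geq1}c_k\Psi_kX$. Put
$D=-\sum_{k\geq1}c_kD_k$. Then $D\in\{U\}'$ and
$$\|P_0XA-DX\|\leq(2M^2+2M^3)\beta_T(A)+6M^3\|A\|\sqrt\eta .$$
Letting $\eta\to0$, we obtain \eqref{dist}. Finally, for every $D\in\{U\}'$
$$P_0X(AT^n-T^nA)=(P_0XA-DX)T^n-U^n(P_0XA-DX),$$
and \eqref{comm} follows.
\end{proof}

\begin{remark}
For the unilateral shift $S$ we have $M=1$ and $P_0=I$, and $X$ is the inclusion
of $H^2$ into $L^2$. Combining \eqref{dist} with Nehari's theorem, we get
$\operatorname{dist}(A,\{S\}')\leq8\beta_S(A)$. Thus Theorem \ref{thmdist}
contains Davidson's theorem \cite{dav} on the distance to the analytic Toeplitz
operators.
\end{remark}

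\section{Reflexivity of the commutant}

The part of $\mathcal K$ orthogonal to $\mathcal K_0$ is handled by the
classical subspaces \eqref{htau}.

\begin{lemma}\label{lemback}
Let $(X_*,U_*)$ be the unitary asymptote of $T^*$. Put $Q=X_*^*X_*$ and
$Y=QX^*$. Then $TY=YU$, the operator $XY$ is positive and commutes with $U$,
$\ker XY=\mathcal K_0$, and $YE(\tau)\mathcal K\subset\mathcal H(\tau)$ for every
Borel set $\tau$. If $A\in\Alg\Hlat T$, then $XAY\in\{U\}'$.
\end{lemma}

\begin{proof}
From $X_*T^*=U_*X_*$ we get $TQT^*=Q$, whence $TYU^*=TQT^*X^*=Y$. So $TY=YU$,
and $XY$ commutes with $U$. This implies
$YE(\tau)\mathcal K\subset\mathcal H(\tau)$. Next, $(XYg,g)=\|X_*X^*g\|^2$,
which vanishes exactly when $T^{*n}X^*g\to0$. If $A\in\Alg\Hlat T$, then
$A\mathcal H(\tau)\subset\mathcal H(\tau)$. Therefore $XAY$ leaves every
$E(\tau)\mathcal K$ invariant, and hence commutes with $U$.
\end{proof}

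\begin{theorem}\label{thmmain}
Let $T$ be a power bounded operator. Then
$$\Alg\Hlat T=\{T\}'$$
in each of the following cases:
\begin{enumerate}
\item[(i)] $T$ is of class $C_{10}$, $C_{01}$ or $C_{11}$;
\item[(ii)] $T$ is quasianalytic;
\item[(iii)] $T$ is of class $C_{1\cdot}$, and $U$ has multiplicity one.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $A\in\Alg\Hlat T$, and put $C=AT-TA$. By \eqref{comm} and Lemma
\ref{lemback},
\begin{equation}\label{twoparts}
P_0XC=0\quad\text{ and }\quad XCY=0 .
\end{equation}

(i) If $T\in C_{10}$, then $P_0=I$ and $X$ is injective, so $C=0$. The case
$T\in C_{01}$ follows by taking adjoints. The case $T\in C_{11}$ is classical:
here $X$ and $Y^*=XQ$ are injective, so the second equality in \eqref{twoparts}
gives $C=0$.

(ii) We have $\ker X=\mathcal H(\emptyset)=\{0\}$. If $U$ is scalar, then so is
$T$, and there is nothing to prove. Otherwise there is $\tau$ with
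$E(\tau)\neq0,I$. Then $\mathcal H(\tau)=\mathcal H(\mathbb T\setminus\tau)=\{0\}$.
By Lemma \ref{lemback}, $Y=0$ and $\mathcal K_0=\mathcal K$. Hence $C=0$.

(iii) Here $\mathcal K=L^2(\mu)$. By Lemma \ref{lemback}, $XY$ and $XAY$ are the
operators of multiplication by some bounded functions $\delta\geq0$ and
$\varphi$, and $P_0$ is multiplication by the indicator of the set
$\{\delta=0\}$. Let $y\in\mathcal H$ and $t>0$. Put $\tau=\{\delta>t\}$, and let
$h$ equal $Xy/\delta$ on $\tau$ and $0$ elsewhere. Then
$y-Yh\in\mathcal H(\mathbb T\setminus\tau)$, so $XA(y-Yh)=0$ a.e.\ on $\tau$.
Since $t$ is arbitrary,
$$XAy=\frac\varphi\delta\,Xy\quad\text{ a.e.\ on }\{\delta>0\}.$$
Applying this to $y$ and to $Ty$, we see that $XCy=0$ a.e.\ on $\{\delta>0\}$.
By \eqref{twoparts}, $XCy=0$ a.e.\ on $\{\delta=0\}$. Since $X$ is injective,
$C=0$.
\end{proof}

\begin{corollary}\label{corvn}
Let $T$ be as in Theorem \ref{thmmain}. Then the projections $P_{\mathcal M}$,
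$\mathcal M\in\Hlat T$, generate the same von Neumann algebra as $T$. Two such
operators on $\mathcal H$ have the same hyperinvariant subspaces if and only if
they have the same commutant.
\end{corollary}

\begin{proof}
An operator $A$ commutes with all $P_{\mathcal M}$ if and only if
$A,A^*\in\Alg\Hlat T$. By Theorem \ref{thmmain}, this means that $A$ commutes
with $T$ and $T^*$. The first assertion now follows from the double commutant
theorem. The second is immediate from Theorem \ref{thmmain}.
\end{proof}

\begin{corollary}\label{corinter}
Let $T_1\in\mathcal L(\mathcal H_1)$ and $T_2\in\mathcal L(\mathcal H_2)$ be
power bounded, and let $T_2\in C_{10}$. Let $\mathcal I$ be the space of bounded
transformations $B\colon\mathcal H_1\to\mathcal H_2$ with $BT_1=T_2B$. If
$A\colon\mathcal H_1\to\mathcal H_2$ is bounded and $Ay\in\clos\mathcal Iy$ for
every $y\in\mathcal H_1$, then $A\in\mathcal I$.
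\end{corollary}

\begin{proof}
Put $T=T_1\oplus T_2$. The operator $y_1\oplus y_2\mapsto0\oplus Ay_1$ belongs to
$\Alg\Hlat T$. The unitary asymptote of $T$ is the orthogonal sum of the
asymptotes $(X_j,U_j)$ of $T_j$, and $\mathcal K_0$ contains the space of $U_2$.
By \eqref{comm}, $X_2(AT_1-T_2A)=0$, and $X_2$ is injective.
\end{proof}

\begin{example}
The condition $T\in C_{1\cdot}$ alone does not suffice in Theorem
\ref{thmmain}. Let $T$ be multiplication by $\chi$ on $H^2\oplus L^2$ (cf.\
\cite{dou}). Each hyperinvariant subspace splits as
$\mathcal M_1\oplus\mathcal M_2$, with
$L^\infty\mathcal M_1\subset\mathcal M_2$. Hence $\mathcal M_1=\{0\}$ or
$\mathcal M_2=L^2$. So $h\oplus f\mapsto0\oplus Kh$ belongs to $\Alg\Hlat T$ for
every bounded $K\colon H^2\to L^2$.
\end{example}

This obstruction disappears when all invariant subspaces are used.

\begin{theorem}\label{thmlat}
Let $T$ be a power bounded operator of class $C_{1\cdot}$, and let
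$A\in\Alg\Lat T$. Then $XA=\varphi(U)X$ for some $\varphi\in L^\infty(\mu)$. In
particular, $\Alg\Lat T\subset\{T\}''$.
\end{theorem}

\begin{proof}
Let $0\neq y\in\mathcal H$. Put $\mathcal E=\bigvee_{n\geq0}T^ny$ and
$\mathcal N=\bigvee_{n\in\mathbb Z}U^nXy$. The operator $T|_{\mathcal E}$ is of
class $C_{1\cdot}$, its unitary asymptote is
$(X|_{\mathcal E},U|_{\mathcal N})$, and $U|_{\mathcal N}$ has multiplicity one.
Since $A|_{\mathcal E}\in\Alg\Lat(T|_{\mathcal E})$, Theorem \ref{thmmain}(iii)
gives $ATy=TAy$. Thus $A\in\{T\}'$.

Put $D=\gamma(A)$. Since $DXy=XAy\in\mathcal N$, the vector $D(z)(Xy)(z)$ is a
multiple of $(Xy)(z)$ for a.e.\ $z$. The same is then true with any
$u\in\mathcal D$ in place of $Xy$. Choose a countable dense subset of
$\mathcal D$ which is a linear space over $\mathbb Q+\mathrm i\mathbb Q$. For
a.e.\ $z$ its values at $z$ are dense in $\mathcal K(z)$. Linear dependence of
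$v$ and $D(z)v$ is a closed condition on $v$. Hence, for a.e.\ $z$, every
nonzero vector of $\mathcal K(z)$ is an eigenvector of $D(z)$, that is, $D(z)$
is scalar. Therefore $D=\varphi(U)$.

For $B\in\{T\}'$ we now have $X(AB-BA)=(D\gamma(B)-\gamma(B)D)X=0$, and $X$ is
injective.
\end{proof}

\section{The example with spectrum on a subarc}

In this section $T$ and $R$ are the operators from
\cite[Theorem 9.6 and Corollary 9.7]{gam}. We use the following properties
established in that paper.

Both operators are similar to contractions and are of class $C_{10}$,
$R^2=T$, $\sigma(T)=\mathbb T$, and
$\sigma(R)=\{\mathrm e^{\mathrm it}:0\leq t\leq\pi\}$. Put
$\vartheta_s(z)=\exp\bigl(s\frac{z+1}{z-1}\bigr)$, $s>0$. The unitary
transformation from the proof of \cite[Theorem 4.3]{gam} identifies the space
with a weighted space $L^2(\mathbb R,w)$ in such a way that $\vartheta_s(T)$
becomes the translation $(S_sf)(t)=f(t-s)$. The weight $w$ is locally bounded,
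is bounded away from zero, and satisfies $w(t+s)\leq Cw(t)w(s)$
\cite[Corollary 5.2]{gam}. Hence $\{S_s\}_{s\in\mathbb R}$ is a strongly
continuous group.

\begin{theorem}\label{thmexample}
The operator $R$ is reflexive, and $\mathcal W(R)=\{R\}'$. In particular, all
invariant subspaces of $R$ are hyperinvariant.
\end{theorem}

\begin{proof}
By Theorem \ref{thmmain},
$\mathcal W(R)\subset\Alg\Lat R\subset\{R\}'\subset\{T\}'$. So it suffices to
prove that $\{T\}'\subset\mathcal W(R)$.

The generator of $\{S_s\}$ is $L=(T+I)(T-I)^{-1}$ \cite[Sec.~III.8]{nfbk}. For
real $a\neq0$,
$$(I-aL)^{-1}=(T-I)\bigl((1-a)T-(1+a)I\bigr)^{-1}$$
is a rational function of $R$ with poles off $\sigma(R)$. It belongs to
$\mathcal W(R)$ by Runge's theorem. Since $S_s$ is the strong limit of
$(I-\frac snL)^{-n}$, we have $S_s\in\mathcal W(R)$ for all $s\in\mathbb R$.
Hence $\mathcal W(R)$ contains $S(h)=\int h(s)S_s\,\mathrm ds$ for every
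compactly supported $h\in L^1(\mathbb R)$.

Let $B\in\{T\}'$; then $B$ commutes with all $S_s$. Let $h\in C_c(\mathbb R)$,
and put $u=Bh$. For $f\in C_c(\mathbb R)$ we have $BS(h)f=BS(f)h=f*u$. Let $V_t$
be the unitary operator of multiplication by $\mathrm e^{\mathrm it(\cdot)}$.
For $b>0$ let $k_b$ be the Fej\'er kernel with
$\int k_b(t)\mathrm e^{\mathrm its}\,\mathrm dt=(1-|s|/b)_+$. Then
$$\int k_b(t)\,V_tBS(h)V_{-t}\,\mathrm dt=S(u_b),\qquad
u_b(s)=(1-|s|/b)_+\,u(s),$$
because both sides take $f\in C_c(\mathbb R)$ to $f*u_b$. As $b\to\infty$, the
left side tends strongly to $BS(h)$. Thus $BS(h)\in\mathcal W(R)$. Letting $h$
run through an approximate identity, we obtain $B\in\mathcal W(R)$.
\end{proof}

\begin{remark}
The equality $\mathcal W(R)=\{R\}'$ depends on the special form of the example.
For general $T$, Theorems \ref{thmmain} and \ref{thmlat} do not assert that $T$
itself is reflexive. Also, Theorem \ref{thmdist} estimates $A$ only after
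composition with $X$; no estimate of $\operatorname{dist}(A,\{T\}')$ is claimed
in general.
\end{remark}

\end{document}
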